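\documentclass[11pt]{article}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\newcommand{\bc}{{\mathbb C}}
\newcommand{\bs}{\widehat{\mathbb C}}
\newcommand{\mi}{{\mathcal I}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\title{On the connectivity of the escaping set for Misiurewicz entire functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A transcendental entire function is Misiurewicz if its postsingular set is finite and none of its critical points is periodic. We prove that the escaping set of such a function, of any order of growth, is disconnected if and only if some iterated preimage of a compact forward invariant set separates the plane. It follows that the escaping set is connected if there are no critical points, and disconnected if there are no asymptotic values. When both are present, either behavior can occur.
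\end{abstract}

\section{Introduction}

Let $f:\bc\to\bc$ be a transcendental entire function. Its {\it critical values} are the images of the zeros of $f'$, and its {\it asymptotic values} are the finite limits of $f$ along curves going to infinity. We only deal with functions having finitely many such points, which are called {\it singular values}. The union $P$ of their forward orbits is the {\it postsingular set}.

We say that $f$ is {\it Misiurewicz} if $P$ is finite and no critical point is periodic. This holds, in particular, when every singular value is strictly preperiodic. All periodic points of a Misiurewicz function are repelling, its Julia set is the whole plane, and its {\it escaping set}
$$
\mi(f)=\{z\in\bc \ | \ f^n(z)\to\infty\}
$$
is dense; see \cite{Be,EL}.

The study of the connected components of $\mi(f)$ goes back to Eremenko \cite{E}, who conjectured that they are all unbounded. This is false in general \cite{MRW}, but true when $P$ is bounded \cite{R1}; we refer to \cite{BeR} for a survey. Knowing that the components are unbounded does not tell us whether there is more than one of them. Rempe \cite{R2} found that the escaping set of $e^z$ is connected, and Jarque \cite{J} proved the same for every Misiurewicz map $\lambda e^z$. In the opposite direction, Mihaljevi\'c-Brandt \cite{M} showed that the escaping set is disconnected for Misiurewicz maps $\lambda\sin z$. Her result covers all subhyperbolic functions that have no asymptotic values and bounded local degree on the Julia set.

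Jarque's theorem was extended in \cite{R3} to many other exponential maps. As is pointed out there, the argument for non-escaping singular values relies on the singular value being omitted, and does not carry over directly to other families. So one is left with the question raised by the two examples: which feature of a Misiurewicz function decides whether its escaping set is connected?

For $f(z)=\pi\sin z$ the reason for disconnectedness is visible. The interval $[-\pi,\pi]$ is forward invariant, and its preimage contains the real line. Our main result says that this is the only mechanism, for all Misiurewicz functions.

\begin{thmA}
Let $f$ be a Misiurewicz entire function. Then $\mi(f)$ is disconnected if and only if there are a compact set $K$ with $f(K)\subset K$ and an integer $n\geq 1$ such that $f^{-n}(K)$ separates the plane.
\end{thmA}

Nothing is assumed about the order of $f$, the number of its singular values or its local degrees. The proof constructs one set $K$ that is enough to test, as a limit of arcs joining postsingular points. This allows us to identify the role of each type of singular value.

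\begin{thmB}
Let $f$ be a Misiurewicz entire function.
\begin{enumerate}
\item[(a)] If $f$ has no critical points, then $\mi(f)$ is connected. More generally, $\mi(f)$ is connected unless some critical point lies on a nondegenerate continuum of points with bounded orbits.
\item[(b)] If $f$ has no asymptotic values, then $\mi(f)$ is disconnected.
\item[(c)] The family $ae^{z^2}+b$ contains a Misiurewicz function with connected escaping set and a Misiurewicz function with disconnected escaping set.
\end{enumerate}
\end{thmB}

Statement (a) contains Jarque's theorem. It also applies, for instance, to all Misiurewicz functions of the form $\int_0^z e^{q(t)}dt+b$ with $q$ a polynomial. Statement (b) removes, for Misiurewicz functions, the bound on the local degree in \cite{M}. Statement (c) shows that an asymptotic value, even an omitted one, does not force connectedness. We do not treat functions with periodic critical points.

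We take from \cite{J,R3} the idea of following the images of a closed separating set until an escaping point appears on it. In the exponential family those images stay in single strips of a dynamical partition. In general they can cross from one strip to another at critical points and be folded, and most of our work is to control this. The partition we use originates in \cite{SZ}, and was developed for postsingularly finite entire functions in \cite{PPRS}. It rests on the landing theorem of Benini and Rempe \cite{BR}. The arcs from which we build $K$ are modeled on Pfrang's homotopy Hubbard trees \cite{Pf}, although we use no result about those trees.

\section{Preliminaries}

From now on $f$ is a Misiurewicz function and $X=\bc\setminus \mi(f)$. A {\it continuum} is a compact connected subset of $\bs$. The set $P$ has at least two points, because a function with a single singular value omits that value.

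For functions of infinite order the escaping set need not contain curves. The following result from \cite{BR} provides a substitute for them. We use the notion of landing only through the three listed properties.

\begin{Proposition}\label{prop:filaments}
The escaping set of $f$ is partitioned into unbounded connected sets, called filaments, each of which is mapped onto a filament.
\begin{enumerate}
\item[(a)] If a filament $G$ lands at $p\in X$, then $\overline G=G\cup\{p\}$, and this set does not separate the plane.
\item[(b)] Every repelling periodic point is the landing point of a periodic filament.
\item[(c)] If $G$ lands at $f(p)$, then some filament landing at $p$ is mapped onto $G$.
\end{enumerate}
\end{Proposition}

Since $\mi(f)$ is dense and filaments are unbounded, {\it no compact subset of $X$ separates the plane}. Since $X$ has empty interior, a closed subset of $X$ separates the plane as soon as one of its closed subsets does.

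For each periodic $p\in P$ choose a periodic filament $G_p$ landing at $p$. We replace $f$ by an iterate that fixes all these filaments, and keep the same set $P$. This is harmless for Theorem A: we have $\mi(f^k)=\mi(f)$, and if $K$ serves for $f^k$, then $K\cup f(K)\cup\dots\cup f^{k-1}(K)$ serves for $f$. Using (c), we choose filaments landing at the other points of $P$ so that $f(G_p)=G_{f(p)}$ for all $p$. Set
$$
\Gamma_p=G_p\cup\{p\},\qquad G=\bigcup_{p\in P}G_p,\qquad \Omega=\bc\setminus(G\cup P).
$$
Then $X\subset\Omega\cup P$ and $f^{-1}(\Omega)\subset\Omega$.

The sets $\Gamma_p$ are closed, connected, unbounded and pairwise disjoint. Hence they have pairwise disjoint connected neighborhoods $N_p$, which we may take simply connected by filling in holes. Recall that if two domains cover the plane, then their intersection is connected. It follows that $\Omega$ and the sets $N_p\setminus\Gamma_p$ are connected. Moreover $\Omega$ is simply connected, because its complement in $\bs$ is connected.

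Let $n\geq1$. The components of $f^{-n}(\Omega)$ are the {\it tiles} of depth $n$. Each tile $W$ is mapped conformally onto $\Omega$ by $f^n$, and we denote the inverse by $L_W$. Each tile of depth $n+1$ lies in a tile of depth $n$.

The components of $f^{-n}(N_p)$ are the {\it joints} of depth $n$ over $p$. Since $f^n$ has no singular values in $N_p\setminus\{p\}$, joints are of two kinds. A {\it finite} joint contains exactly one preimage of $p$, called its {\it vertex}. It is mapped properly onto $N_p$, with some degree $d$, and it meets exactly $d$ tiles. A {\it logarithmic} joint is a universal covering of $N_p\setminus\{p\}$. Every point of $P$ is a vertex of every depth.

As $N_p\setminus \Gamma_p$ is connected, a tile $W$ meets exactly one joint over each $p$, and meets it in a connected set. The {\it closed tile} $W^*$ is the union of $W$ and the vertices of the finite joints that it meets. It is the closure of $W$ in
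$$
Y_n=f^{-n}(\Omega\cup P)\supset X,
$$
and $Y_n$ is the union of the closed tiles of depth $n$. The {\it ideal points} of $W$ are $\infty$ and those $p\in P$ over which $W$ meets a logarithmic joint. The map $L_W$ extends continuously to $\Omega\cup P\cup\{\infty\}$. It sends the ideal points to $\infty$, and maps the remaining points homeomorphically onto $W^*$.

Consider the graph whose nodes are the tiles and the joints of depth $n$, with an edge whenever a tile meets a joint. It is the nerve of a cover of $\bc$ by domains with connected pairwise intersections. Since $\bc$ is simply connected, {\it this graph is a tree}. In particular, two closed tiles of depth $n$ have at most one point in common, and such a point is a critical point of $f^n$.

We have no control on the shape of the filaments. The next lemma collects the estimates that hold nevertheless.

\begin{Lemma}\label{lemma:estimates}
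Fix $z_0\in\Omega$.
\begin{enumerate}
\item[(a)] If $p\in P$ is fixed and $W$ is the tile of depth one with vertex $p$, then $L_W^m\to p$ locally uniformly on $\Omega$.
\item[(b)] There is a star $\eta$, formed by arcs in $\Omega$ that join $z_0$ to each point of $P\cup\{\infty\}$ and meet only at $z_0$.
\item[(c)] For $z\in\Omega$ let $d(z)$ be the length of the hyperbolic geodesic of $\bc\setminus P$ homotopic to the paths from $z_0$ to $z$ in $\Omega$. Then $d$ is bounded on $\Omega\cap Q$ for every compact $Q\subset\bc\setminus P$.
\item[(d)] The tiles of each depth form a locally finite family in $\bc$. Each $L_W$ is bounded on every set whose closure contains no ideal point of $W$.
\item[(e)] There is a continuous function $h:\Omega\cup P\to[0,\infty)$, bounded on bounded sets and tending to infinity at $\infty$, with the following property. For every tile $W$ of depth one, $h(L_W(z))\leq h(z)-2$ whenever $h(z)$ is large enough.
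\end{enumerate}
\end{Lemma}

\begin{proof}
(a) The joint containing $p$ has degree one. So, near $p$, the map $L_W:\Omega\to\Omega$ agrees with the local inverse of $f$ fixing $p$, which is attracting. The claim follows from the theorems of Montel and Vitali.

(b) Since $\Omega$ is simply connected, it is enough to see that these points are accessible from $\Omega$. If $p$ is fixed, take a path from $z_0$ to $L_W(z_0)$ in $\Omega$. By (a), its images under the iterates of $L_W$ form a curve in $\Omega$ landing at $p$. Pulling these curves back, we reach the other points of $P$.

To reach $\infty$, observe that $\Gamma_p$ lies in the finite joint containing $p$, so $f(z)\to\infty$ as $z\to\infty$ in $G$. The preimage of a large circle contains a curve going to $\infty$. As $f$ is bounded on this curve, a final piece of it lies in $\Omega$.

(c) Let $\pi:\mathbb D\to\bc\setminus P$ be the universal covering and let $\tilde\Omega$ be a lift of $\Omega$. It contains exactly one lift $\tilde\eta$ of $\eta\setminus P$. The domain $\bc\setminus\eta$ is simply connected, and $\tilde\eta$ borders only finitely many of its lifts. Any lift of $\bc\setminus\eta$ that meets the connected set $\tilde\Omega$ has a boundary point in $\tilde\Omega$, and so it is one of these. Since $\eta$ is a finite tree, the points of such a lift lying over $Q$ form a relatively compact subset of $\mathbb D$. Hence $\tilde\Omega\cap\pi^{-1}(Q)$ is relatively compact.

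(d) Write $\pi=f^n\circ\pi'$, where $\pi'$ is a covering of $\bc\setminus f^{-n}(P)$. The tiles are the images under $\pi'$ of the translates of $\tilde\Omega$ by deck transformations of $\pi$. By (c), $L_W$ is bounded on $\Omega\cap Q$. By (c) and proper discontinuity, only finitely many translates meet a given compact subset of $\mathbb D$. This proves both claims away from $P$ and $f^{-n}(P)$ respectively. Near those sets they follow from the description of finite joints.

(e) Let $h=\chi d$, where $\chi:\bc\to[0,1]$ is continuous, vanishes on a disk containing $P$ and equals $1$ near $\infty$. Only the last inequality needs proof. By \cite[Lemma 1]{EL} there is $c>0$ such that $|wf'(w)|\geq c\,|f(w)|\log|f(w)|$ when $|f(w)|$ is large. The hyperbolic density of $\bc\setminus P$ is comparable to $1/(|z|\log|z|)$ near $\infty$. So inverse branches of $f$ contract the hyperbolic metric by a factor at most $1/2$ outside some disk $D$. Elsewhere they do not expand it, because $f(P)\subset P$.

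Lift the geodesic defining $d(z)$ to a path from $L_W(z_0)$ to $L_W(z)$. The lift is homotopic to a path in $W\subset\Omega$. Therefore, for $z\notin D$,
$$
d(L_W(z))\leq d(L_W(z_0))+d(z)-\tfrac12\,{\rm dist}_{\bc\setminus P}(z,\partial D).
$$
The last distance tends to infinity as $z\to\infty$.
\end{proof}

We will often use the following consequence of (d).
\begin{equation}\label{eq:closure}
\parbox{0.85\textwidth}{If $B\subset W^*$ is closed in $\bc$, then the closure of $f^n(B)$ in $\bs$ consists of $f^n(B)$ and ideal points of $W$. It contains an ideal point if and only if $B$ is unbounded.}
\end{equation}

If $J$ is a joint meeting the tile $W$, the {\it branch} $Y_J$ is the union of the closed tiles that lie beyond $J$ in the tree, as seen from $W$.

\begin{Lemma}\label{lemma:retract}
Let $W$ be a tile of depth $n$, and let $B\subset Y_n$ be a connected set meeting $W^*$. If $B$ meets a branch $Y_J$, then $J$ is finite and its vertex $v_J$ belongs to $B$. The map $r_W:B\to B\cap W^*$ that fixes $B\cap W^*$ and sends each $B\cap Y_J$ to $v_J$ is continuous, and is locally constant outside $W^*$. The sets $B\cap W^*$, $B\cap Y_J$ and $(B\setminus Y_J)\cup\{v_J\}$ are connected.
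\end{Lemma}

\begin{proof}
By local finiteness, $W^*$ and its finitely many branches are closed in $Y_n$, and they cover it. The branches are pairwise disjoint, and $Y_J$ can meet $W^*$ only at the vertex of $J$. This gives the first two statements. Each of the three sets is a retract of $B$, and hence connected.
\end{proof}

Suppose that a connected set $B\subset Y_n$ contains two distinct vertices $x,y$ of depth $n$. By the lemma, all joints on the path of the tree between them are finite, and their vertices belong to $B$. We write this path as
$$
x=v_0,\ W_1,\ v_1,\ \dots,\ W_k,\ v_k=y,
$$
and call it the {\it chain} of depth $n$ from $x$ to $y$. It does not depend on $B$. An arc from $x$ to $y$ in $Y_n$ stays in $W_1^*\cup\dots\cup W_k^*$, since otherwise it would pass twice through some vertex.

\begin{Lemma}\label{lemma:shrink}
Let $W_1\supset W_2\supset\dots$ be tiles of depths $1,2,\dots$, all having the point $s\in P$ as a vertex. Then $s$ is the only point of $X$ that belongs to every $W_m^*$.
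\end{Lemma}

\begin{proof}
Since $f^j$ is injective on $W_j^*$, we may apply an iterate and assume that $s$ is fixed. Then $W_m=L^m(\Omega)$, where $L=L_{W_1}$. The set $Z=X\cap\bigcap_m W_m^*$ is forward invariant, and $f$ is injective on it. If $Z$ contained a point of $P\setminus\{s\}$, it would therefore contain a second fixed point of $P$. This is impossible by Lemma \ref{lemma:estimates}(a). So some $W_m^*$ misses $P\setminus\{s\}$, and $Z$ lies at a positive distance from this set.

Next, $L^m\to s$ uniformly on bounded subsets of $Z$. This is clear near $s$. Away from $P$, the hyperbolic distance in $\bc\setminus P$ between $L^m(z)$ and $L^m(z_0)$ is at most $d(z)$, which is bounded, while $L^m(z_0)$ tends to the puncture $s$. Finally, let $z\in Z$. Its orbit has a bounded subsequence, and $z=L^m(f^m(z))$ for all $m$. Hence $z=s$.
\end{proof}

We end this section with a theorem of Borsuk \cite[Chapter VI]{HW}. A continuous map to the unit circle is called {\it essential} if it has no continuous logarithm.

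\begin{Proposition}\label{prop:borsuk}
A compact set $Z\subsetneq\bs$ separates the sphere if and only if there is an essential map on $Z$. In particular, this property is invariant under homeomorphisms of $Z$.
\end{Proposition}

Thus $Z$ separates the sphere if it is obtained from a connected compact metric space by identifying finitely many, and at least two, points to a single one. Indeed, take a continuous real function $u$ equal to $0$ at one of those points and to $1$ at the others. Then $e^{2\pi i u}$ descends to an essential map on $Z$. As a special case, the union of two continua that have exactly two common points separates the sphere.

\section{Proof of Theorem A}

One implication is immediate. If $K$ is compact and forward invariant, then $f^{-n}(K)$ is a closed subset of $X$. If it separates the plane, it also separates the dense set $\mi(f)$.

For the converse we first construct $K$. We say that two distinct points $p,p'\in P$ are {\it linked} if some connected set $B\subset X$ contains both. We do not require $B$ to be closed or bounded.

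Let $p,p'$ be linked by $B$, and let $T_0(p,p')$ be the arc of $\eta$ between them. For $n\geq1$ let $v_0,W_1,\dots,W_k,v_k$ be their chain of depth $n$, and put
$$
T_n(p,p')=\bigcup_{i=1}^k L_{W_i}\big(T_0(f^n(v_{i-1}),f^n(v_i))\big).
$$
This is an arc from $p$ to $p'$ in $Y_n$. It can meet $P$ only at the vertices $v_i$, so $T_n(p,p')\cap P\subset B$.

Now let $u_0,U_1,\dots,U_l,u_l$ be the chain of depth one. By Lemma \ref{lemma:retract}, the points $f(u_{j-1})$ and $f(u_j)$ are linked by $f(B\cap U_j^*)$, a set that contains no ideal point of $U_j$. Hence their chains have no such point as a vertex, and can be pulled back by $L_{U_j}$. Since paths in a tree are unique, we obtain
\begin{equation}\label{eq:recursion}
T_{n+1}(p,p')=\bigcup_{j=1}^l L_{U_j}\big(T_n(f(u_{j-1}),f(u_j))\big),\qquad n\geq0 .
\end{equation}

We want to show that these arcs stay bounded. The danger is that they approach an asymptotic value, so that their pullbacks go to infinity. The next lemma rules this out.

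\begin{Lemma}\label{lemma:avoid}
Let $p,p'$ be linked by $B$, and let $s\in P\setminus B$. Then the distance from $s$ to $T_n(p,p')$ is bounded below independently of $n$.
\end{Lemma}

\begin{proof}
No $T_n(p,p')$ contains $s$, and for $n\geq m$ this arc lies in the closed tiles of the chain of depth $m$. These are closed in $Y_m$, which contains $s$. So it is enough to find $m$ such that none of them contains $s$.

Suppose instead that for every $m$ the chain has a tile $W_m$ with $s\in W_m^*$. This tile is unique, because $s\notin B$ is not a vertex of the chain. The tile of depth $m$ containing $W_{m+1}$ has $s$ as a vertex. It also belongs to the chain, because it meets $T_{m+1}(p,p')$. Hence $W_{m+1}\subset W_m$.

Let $r_m=r_{W_m}$ be the retraction of $B$ given by Lemma \ref{lemma:retract}. Then $r_m(p)\neq r_m(p')$, as these are the two vertices next to $W_m$ in the chain. Moreover $r_k=r_k\circ r_m$ for $k\geq m$. Indeed, the part of $B$ in a branch of $W_m$ is connected, and $r_k$ takes only finitely many values on it.

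By Lemma \ref{lemma:shrink}, each $z\in B$ lies outside some $W_m^*$. Then $r_m$, and with it every $r_k$ with $k\geq m$, is constant on one neighborhood of $z$ in $B$. Consequently
$$
\{z\in B\ |\ r_k(z)=r_k(p)\ \text{for all large } k\}
$$
is open and closed in $B$. It contains $p$ but not $p'$, a contradiction.
\end{proof}

\begin{Proposition}\label{prop:K}
There is a compact set $K\subset\bc$, with $P\subset K$ and $f(K)\subset K$, such that every linked pair lies in a continuum contained in $K$. If no pair is linked, then $K=P$. If $f$ has no asymptotic values, then every pair is linked.
\end{Proposition}

\begin{proof}
Let $T_n$ be the union of $P$ and the arcs $T_n(p,p')$ of all linked pairs. Only finitely many tiles $U_j$ occur in (\ref{eq:recursion}). Choose $R_0$ so that the corresponding maps $L_{U_j}$ decrease $h$ wherever $h\geq R_0$.

By Lemma \ref{lemma:avoid}, the arc to which $L_{U_j}$ is applied stays at a definite distance from the finite ideal points of $U_j$. By Lemma \ref{lemma:estimates}(d), the points of this arc with $h<R_0$ are therefore sent into a fixed bounded set. It follows by induction that $h$ is bounded on $\bigcup_n T_n$, and so this set is bounded. Let
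$$
K=\bigcap_{N}\ \overline{\bigcup_{n\geq N}T_n}.
$$
By (\ref{eq:recursion}) we have $f(T_{n+1})\subset T_n$, and hence $f(K)\subset K$. Any Hausdorff limit of a subsequence of $T_n(p,p')$ is a continuum in $K$ containing $p$ and $p'$.

If $f$ has no asymptotic values, then neither do its iterates, and all joints are finite. So the chains and the arcs $T_n(p,p')$ exist for all pairs, and they satisfy (\ref{eq:recursion}). There are no finite ideal points to avoid. The same argument thus joins any pair by a continuum of points with bounded orbits.
\end{proof}

We fix this set $K$. The closed sets $f^{-n}(K)\subset X$ increase with $n$. We say that a point {\it reaches infinity} in a closed set $E$ if its component in $E$ is unbounded.

Our next goal is to show that a vertex which reaches infinity in a closed subset of $X$ also does so in some $f^{-n}(K)$. We begin with the lemma that produces escaping points. It replaces the explicit estimates for the exponential map in \cite{J,R3}.

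\begin{Lemma}\label{lemma:descent}
There is no sequence of closed, connected, unbounded sets $B_j\subset X$, $j\geq0$, and tiles $W_j$ of depth one such that $L_{W_j}(B_{j+1})\subset B_j$ for all $j$, and all the sets $B_j$ and $W_j^*$ meet a fixed compact set $Q\subset \bc$.
\end{Lemma}

\begin{proof}
Suppose there is one. Only finitely many different tiles occur. Choose $R$ larger than the values of $h$ on $Q\cap X$, and such that $h(L_{W_j}(z))\leq h(z)-2$ whenever $h(z)\geq R$.

Fix $n$. For $z\in B_n$ write $\zeta_n=z$ and $\zeta_j=L_{W_j}(\zeta_{j+1})\in B_j$ for $j<n$, and define
$$
u(z)=\min_{0\leq j\leq n}\big(h(\zeta_j)-j\big).
$$
The function $u$ is continuous on the connected set $B_n$. It is smaller than $R$ on $B_n\cap Q$, and it tends to infinity as $z\to\infty$. So $u(z)=R$ for some $z$. For this point the minimum is attained at $j=0$, since $h(\zeta_j)=R+j$ with $j\geq1$ would give $h(\zeta_{j-1})-(j-1)\leq R-1$.

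We have found $\zeta_0\in B_0$ with $h(\zeta_0)=R$ and $h(f^j(\zeta_0))\geq R+j$ for $j\leq n$. As $n\to\infty$ these points stay bounded, so they accumulate at some $\zeta\in B_0$. Then $h(f^j(\zeta))\geq R+j$ for all $j$. Since $h$ is bounded on bounded sets, $\zeta$ escapes, a contradiction.
\end{proof}

In the next two lemmas all tiles and vertices have depth one. We use the following observation.
\begin{equation}\label{eq:lift}
\parbox{0.85\textwidth}{Let $w$ be a vertex of $W$, and let $Z\subset X\cup\{\infty\}$ be a continuum containing $f(w)$ and an ideal point of $W$. Then $w$ reaches infinity in $f^{-1}(Z)\cap W^*$.}
\end{equation}
Indeed, $L_W(Z)$ is a continuum containing $w$ and $\infty$. When a point is removed from a continuum, every component of what is left accumulates at that point.

For $B\subset X$, let $U(B)$ be the union of the closed tiles $W^*$ with $B\cap W\neq\emptyset$.

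\begin{Lemma}\label{lemma:step}
Let $B\subset X$ be closed, connected and unbounded, and let $v\in B$ be a vertex. Suppose that the component $C$ of $v$ in $f^{-1}(K)\cap U(B)$ is bounded. Then there are a tile $W$ meeting $B$ and a vertex $w\in C\cap B$ of $W$ such that $f(B\cap W^*)$ is closed, connected and unbounded.
\end{Lemma}

\begin{proof}
Let $W$ be any tile that meets $B$ and has a vertex $w\in C\cap B$. By Lemma \ref{lemma:retract} and (\ref{eq:closure}), the closure of $f(B\cap W^*)$ in $\bc$ is a connected subset of $X$. So if $p\in P\setminus\{f(w)\}$ belongs to this closure, then $p$ and $f(w)$ lie in a continuum $Z\subset K$. Since $C$ is bounded, (\ref{eq:lift}) shows that $Z$ contains no ideal point of $W$. Hence $p$ is not ideal, and $L_W(p)\in L_W(Z)\subset C$. We conclude that $f(B\cap W^*)$ is closed, and that all vertices of $W$ lying in $B$ belong to $C$.

Every tile meeting $B$ has a vertex in $B$. Proceeding along chains from $v$, we see that the previous paragraph applies to all these tiles. They all have a vertex in the bounded set $C$, so there are finitely many. For one of them $B\cap W^*$ is unbounded. By (\ref{eq:closure}) its image, being closed, is unbounded as well.
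\end{proof}

\begin{Lemma}\label{lemma:reach}
Let $B\subset X$ be closed, connected and unbounded, and let $v\in B$ be a vertex. Then $v$ reaches infinity in $f^{-n}(K)\cap U(B)$ for some $n\geq1$.
\end{Lemma}

\begin{proof}
Call a point of $P$ {\it bad} if it lies in a closed, connected, unbounded subset of $X$, but does not reach infinity in any $f^{-n}(K)$.

Suppose that the conclusion fails for $B$ and $v$. Then Lemma \ref{lemma:step} applies and gives $C$, $W$ and $w$. We claim that $f(w)$ is bad. Otherwise it lies in an unbounded component $Z$ of some $f^{-n}(K)$. By (\ref{eq:lift}), applied to $Z\cup\{\infty\}$, the point $w$ reaches infinity in $f^{-n-1}(K)\cap U(B)$. So does $v$, because $C$ joins it to $w$. This proves the claim.

The conclusion therefore also fails for the set $f(B\cap W^*)$ and the vertex $f(w)$, and we can repeat the argument indefinitely. We obtain closed, connected, unbounded sets $B_j\subset X$, each containing a bad point, and tiles $W_j$ with $B_{j+1}=f(B_j\cap W_j^*)$. Let $Q$ be the union of the components of $f^{-1}(K)$ that contain bad points. It is compact, and it meets every $B_j$ and every $W_j^*$. This contradicts Lemma \ref{lemma:descent}.
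\end{proof}

We are now ready to finish the proof of Theorem A.

\begin{Theorem}\label{theorem:main}
If $\mi(f)$ is disconnected, then $f^{-n}(K)$ separates the plane for some $n\geq 1$.
\end{Theorem}

\begin{proof}
Assume that $\mi(f)$ is disconnected and that no $f^{-n}(K)$ separates the plane. Split $\mi(f)$ into two nonempty, disjoint, relatively closed sets. Their closures cover the plane, so the intersection of these closures is a closed subset of $X$ that separates the plane.

By Proposition \ref{prop:borsuk}, there is an essential map on the union of this set and $\infty$. A logarithm on a compact subset extends to a neighborhood of it. So, by Zorn's lemma, there is a minimal compact subset on which the map is essential. It contains $\infty$, since compact subsets of $X$ do not separate the plane. We write it as $\hat A=A\cup\{\infty\}$, where $A\subset X$.

Call a closed set $A\subset X$ {\it irreducible} if some map is essential on $\hat A$ and on none of its proper compact subsets. In that case $\hat A$ is not the union of two proper compact subsets with at most one common point, because logarithms on the two pieces could be matched. Thus $\hat A$ is connected and has no cut points. In particular, $A$ is connected and unbounded.

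\medskip
\noindent{\it Step 1. An irreducible set $A$ lies in a single closed tile of depth one.}

Otherwise $A$ meets two different tiles $W$ and $W'$. Let $Y_J$ be the branch of $W$ containing $W'$, and let $v$ be the vertex of $J$. By Lemma \ref{lemma:retract}, the sets
$$
A'=A\cap Y_J\qquad\text{and}\qquad A''=(A\setminus Y_J)\cup\{v\}
$$
are closed and connected, and they meet only at $v$. Both are unbounded, since $v$ is not a cut point of $\hat A$.

By Lemma \ref{lemma:reach}, for large $n$ the point $v$ reaches infinity both in $f^{-n}(K)\cap U(A')$ and in $f^{-n}(K)\cap U(A'')$. Since $U(A')\cap U(A'')=\{v\}$, we get two continua in $f^{-n}(K)\cup\{\infty\}$ whose intersection is $\{v,\infty\}$. Their union separates the sphere, against our assumption.

\medskip
\noindent{\it Step 2. If $A$ is irreducible, then so is $f(A)$.}

Let $A\subset W^*$, and let $Z$ be the closure of $f(A)$ in $\bs$. By (\ref{eq:closure}), $Z$ is a continuum in $X\cup\{\infty\}$ that contains at least one ideal point of $W$, and $L_W(Z)=\hat A$.

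Suppose that it contains two. If both are finite, they are linked. If one is $\infty$, then Lemma \ref{lemma:reach} applies to the other one and to the set $Z\cap\bc$. In either case, both points lie in a continuum $Z'\subset f^{-n}(K)\cup\{\infty\}$ for some $n$. On $Z'$ the map $L_W$ identifies the ideal points and is otherwise injective. So $L_W(Z')\subset f^{-n-1}(K)\cup\{\infty\}$ separates the sphere, against our assumption.

Hence $Z$ contains exactly one ideal point, and $L_W:Z\to\hat A$ is a homeomorphism. Then $Z$ separates the sphere, so it is not a compact subset of $X$. The ideal point must be $\infty$, and $f(A)=Z\cap\bc$ is irreducible.

\medskip
By these two steps, all the sets $A_n=f^n(A)$ are irreducible, and there are tiles $W_n$ of depth one with $L_{W_n}(A_{n+1})=A_n$.

\medskip
\noindent{\it Step 3. For all large $n$, the set $G$ meets two components of $\bc\setminus A_n$.}

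Let $V$ be the tile of depth $n$ with $L_V=L_{W_0}\circ\dots\circ L_{W_{n-1}}$. Then $A=L_V(A_n)$, and $A_n$ contains no ideal point of $V$.

Suppose that $G$ lies in one component $O$ of $\bc\setminus A_n$. The finite ideal points of $V$ belong to $\overline G\setminus A_n$, and hence to $O$. Therefore $L_V$ is a homeomorphism on the compact set $\bs\setminus O$. By Proposition \ref{prop:borsuk}, its image does not separate the sphere. This image contains $\hat A$ and is disjoint from $f^{-n}(G)$. So $f^{-n}(G)$ lies in one component of $\bc\setminus A$.

But the sets $f^{-n}(G)$ increase with $n$, and their union is dense, because the Julia set is the whole plane. Since $A$ separates the plane, this can happen only for finitely many $n$.

\medskip
Finally, let $Q\subset\bc$ be a compact connected set meeting every $G_p$. Each $G_p$ is connected and disjoint from $A_n$. So Step 3 shows that $A_n$, and hence $W_n^*$, meets $Q$ for all large $n$. This contradicts Lemma \ref{lemma:descent}.
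\end{proof}

\section{Proof of Theorem B}

We keep the notation and the normalization of the previous sections.

\begin{proof}[Proof of (a)]
Suppose that $\mi(f)$ is disconnected. The discrete sets $f^{-n}(P)$ do not separate the plane, so Theorem \ref{theorem:main} gives $K\neq P$. Hence there is a linked pair $p,p'$, and it lies in a continuum $Z\subset K$.

If the chain from $p$ to $p'$ consisted of a single tile at every depth, these tiles would be nested, contradicting Lemma \ref{lemma:shrink}. So for some $m$ the chain of depth $m$ has a vertex shared by two of its tiles. This vertex is a critical point of $f^m$, and it belongs to $Z$.

Now return to the original function, before it was replaced by an iterate. By the chain rule, some forward image of $Z$ contains one of its critical points. This image is a nondegenerate continuum of points with bounded orbits.
\end{proof}

\begin{proof}[Proof of (b)]
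By Proposition \ref{prop:K}, some continuum $Z\subset K$ contains all of $P$. For each tile $W$ of depth one, $L_W(Z)$ is a continuum containing all the vertices of $W$. Since all joints are finite, the union $f^{-1}(Z)$ of these continua is connected. It is also closed and unbounded, and it contains $P$.

The function $f$ has a singular value but no asymptotic values, so it has a critical point $v$. Let $W$ and $W'$ be two tiles of depth one with vertex $v$. The images of $f^{-1}(Z)\cup\{\infty\}$ under $L_W$ and $L_{W'}$ are continua whose intersection is $\{v,\infty\}$. Hence $f^{-2}(K)$ separates the plane, and $\mi(f)$ is disconnected.
\end{proof}

\begin{proof}[Proof of (c)]
Let $g(z)=\nu e^{z^2}$, where $\nu^2=\pi i$. Its singular values are $0$ and $\nu$, its only critical point is $0$, and
$$
0\mapsto\nu\mapsto-\nu\mapsto-\nu.
$$
So $g$ is Misiurewicz. The map $\varphi(z)=2z^2$ semiconjugates $g$ to the Misiurewicz function $E(z)=2\pi i\,e^z$.

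Since $E$ has no critical points, its closed tiles of any given depth are pairwise disjoint. By Lemmas \ref{lemma:retract} and \ref{lemma:shrink}, a connected set of non-escaping points of $E$ that contains $0$ is reduced to $\{0\}$. Applying $\varphi$, we see that no nondegenerate continuum of points with bounded $g$-orbits contains $0$. By (a), $\mi(g)$ is connected.

Now let $g_t(z)=t(2e^{-z^2}-1)$ with $t\in[1,6/5]$. The rotation $z\mapsto iz$ conjugates $g_t$ to a member of our family. Its singular values are the critical value $t=g_t(0)$ and the omitted value $-t$. Both are mapped to $y_t=t(2e^{-t^2}-1)<0$.

The number $g_t(y_t)+y_t$ is approximately $0.60$ for $t=1$ and $-0.22$ for $t=6/5$. So it vanishes for some $t$. As $g_t$ is even, for this parameter we have
$$
\pm t\mapsto y_t\mapsto -y_t\mapsto -y_t,
$$
and $g_t$ is Misiurewicz. The interval $[-t,t]$ is forward invariant, and its preimage contains the real line. Hence $\mi(g_t)$ is disconnected.
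\end{proof}

\end{document}
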